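# A short proof of Eisenkölbl's formula for rhombus tilings with three fixed border tiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Eisenkölbl's formula for the number of rhombus tilings of a hexagon with three fixed border tiles, using only the Lindström–Gessel–Viennot lemma and the binomial theorem. We complete the hexagon to a triangle and read the lattice path matrix as a matrix of coefficients of polynomials in $y-z$, $z-x$, $x-y$. One change of basis makes this matrix triangular apart from a $3\times3$ block. The same argument gives MacMahon's box formula, and a determinant of single binomial coefficients for any number of dents on three alternate sides.

## 1. Introduction

We work on the triangular lattice. A *rhombus* is a union of two unit triangles that share an edge, and $M(R)$ is the number of rhombus tilings of a region $R$. Write
$$(x)_k=x(x+1)\cdots(x+k-1),\qquad H(k)=0!\,1!\cdots(k-1)!,\qquad H(0)=1.$$

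Let $a,b,c\ge0$ be integers. Consider the lattice hexagon with sides $a+2,c+2,b+2,a+2,c+2,b+2$ in counterclockwise order. On each of the first, third and fifth sides, fix a rhombus that touches that side in a single vertex, with its long diagonal perpendicular to the side. Let these vertices be at distances $r,s,t$ from the starting points of their sides, so that
$$0\le r\le a+2,\qquad 0\le s\le b+2,\qquad 0\le t\le c+2.$$
This is the convention of [6, Figure 1a]. Let $E$ be the number of tilings that contain the three fixed rhombi, and put
$$A=a+1,\quad B=b+1,\quad C=c+1,\qquad \bar r=a+2-r,\quad \bar s=b+2-s,\quad \bar t=c+2-t.$$

**Theorem 1 (Eisenkölbl [6]).** *We have $E=KP\Delta$, where*
$$
\begin{aligned}
K&=\frac{H(a+1)H(b+1)H(c+1)H(a+b+c+3)}{H(b+c+3)H(a+c+3)H(a+b+3)},\\[4pt]
P&=(r+1)_b(\bar r+1)_c\,(s+1)_c(\bar s+1)_a\,(t+1)_a(\bar t+1)_b,\\[4pt]
\Delta&=ABC\,\bar r\bar s\bar t+ABC\,rst-\bar r\bar s\bar t\,rst
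+AC\,\bar s\bar t\,rs+AB\,\bar t\bar r\,st+BC\,\bar r\bar s\,tr .
\end{aligned}
$$

A special case solves Problem 3 of Propp [10].

### Previous proofs

Eisenkölbl [6] reduces the problem to a hexagon with three unit dents and expresses the count as a lattice path determinant. She evaluates it with two applications of the Desnanot–Jacobi identity, a determinant lemma of Krattenthaler, and an induction.

The simplest earlier proof that I know is Ciucu's [3, §3]. He observed that $\Delta$ is a $3\times3$ determinant, and explained this by a proof that rests on three results:

1. his Pfaffian generalization of Kuo's graphical condensation [3, Theorem 2.1];
2. MacMahon's box formula [9];
3. the Gelfand–Tsetlin product formula for dented trapezoids, in the form given by Cohn, Larsen and Propp [5].

The first expresses the count through the tiling numbers of ten auxiliary regions. After forced rhombi are removed, the other two evaluate these numbers. The resulting products must then be substituted and simplified.

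Ciucu also treats any number of dents on three alternate sides [3, Theorem 4.1]. His answer is a Pfaffian, or equivalently a determinant, whose entries are in general products times single sums. Ciucu and Fischer [4] extend this to dents on all six sides.

### What is new

The proof below needs none of the results 1–3. It uses no condensation identity, no recurrence, and no previously known tiling count or determinant evaluation. It derives the formula directly, and treats the extreme values of $r,s,t$ together with all the others.

The new steps are the freedom of basis in Lemma 2 and the choice of basis in the proof of Theorem 3. These steps do not depend on the number of dents. At no extra cost, they prove MacMahon's formula and count the tilings of the regions in [3, Theorem 4.1] by a determinant whose entries are single signed binomial coefficients.

The only quoted result is the following standard lemma, which is also the starting point of [6].

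**Lindström–Gessel–Viennot lemma [7, 8].** *Let $p_0,\dots,p_n$ and $e_0,\dots,e_n$ be vertices of a finite acyclic directed graph. Let $W_{lm}$ be the number of paths from $p_l$ to $e_m$, allowing paths of length zero. Then $\det W=\sum\operatorname{sgn}\sigma$, where the sum runs over all permutations $\sigma$ and all families of vertex-disjoint paths $p_l\to e_{\sigma(l)}$.*

Two ideas are borrowed. The encoding of tilings of a triangle with holes by paths to one side is well known; see Ardila and Billey [1, §6], who also relate these tilings to triples of flags. The labelling of unit triangles by monomials comes from work on monomial complete intersections, such as [2]. That work studies multiplication by $x+y+z$, and the polynomials used below are those killed by the dual operator $\partial_x+\partial_y+\partial_z$.

## 2. A triangle with dents

Let $T$ be an upward lattice triangle of side $N=n+1\ge1$. Call its upward unit triangles *cells*. If a cell is separated from the bottom, right and left sides of $T$ by $i$, $j$ and $k$ lattice strips respectively, then $i+j+k=n$. We identify this cell with the monomial $p=x^iy^jz^k$. For $n=2$ the cells are
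$$
\begin{matrix}
&&x^2&&\\
&xy&&xz&\\
y^2&&yz&&z^2
\end{matrix}
$$
A cell is a *border cell* if $ijk=0$. Write $p!=i!\,j!\,k!$, and let $[p]F$ be the coefficient of $p$ in a polynomial $F$.

Put
$$u=y-z,\qquad v=z-x,\qquad w=x-y.$$
Let $L_e$ be the $\mathbb Z$-span of the monomials of degree $e$ in $u,v,w$, with $L_{-1}=0$. Since $u+v+w=0$, the $e+1$ monomials of degree $e$ in *any two* of $u,v,w$ form a basis of $L_e$. Throughout, "basis" means $\mathbb Z$-basis.

**Lemma 2.** *Let $p_0,\dots,p_n$ be distinct border cells, and let $F_0,\dots,F_n$ be any basis of $L_n$. Then*
$$M\big(T\setminus\{p_0,\dots,p_n\}\big)=\frac{p_0!\cdots p_n!}{H(N)^2}\,\Big|\det\big([p_l]F_m\big)_{l,m=0}^n\Big|.$$

*Proof.* Each downward unit triangle lies directly below a unique cell $p$, and its other two neighbours are $py/x$ and $pz/x$. Call $p\to py/x$ and $p\to pz/x$ *steps*. Given a tiling, draw the step $p\to q$ whenever the triangle below $p$ is paired with a cell $q\ne p$.

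No step enters a removed cell, and one step leaves it unless it is in the bottom row. One step enters each unremoved bottom cell. Every other cell has either one step in and one step out, or neither. Hence the steps form $N$ disjoint paths from the removed cells to the $N$ bottom cells $y^mz^{n-m}$. Conversely, every such family comes from exactly one tiling, in which each unvisited cell is paired with the triangle below it.

A removed bottom cell is a path of length zero. Read the other removed cells up the left side and then down the right side. Disjoint paths cannot cross, so these cells are joined, in this order, to the remaining bottom cells from left to right. Thus all families induce the same permutation. By the Lindström–Gessel–Viennot lemma, their number is the absolute value of the determinant of path counts.

The number of paths from $p=x^iy^jz^k$ to $y^mz^{n-m}$ is
$$
\binom{i}{m-j}
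=\frac{p!}{m!\,(n-m)!}\binom mj\binom{n-m}{k}
=\frac{(-1)^i\,p!}{m!\,(n-m)!}\;[p]\,(y-x)^m(z-x)^{n-m}.
$$
Take the factors $(-1)^ip!$ out of the rows and the factors $1/(m!\,(n-m)!)$ out of the columns. This proves the lemma for the basis $(-w)^mv^{n-m}$. Any other basis differs from this one by a matrix of determinant $\pm1$. ∎

## 3. A hexagon with dents

Now let $N=a+b+c+d$ with $d\ge0$. Cut triangles of sides $a,b,c$ off the corners of $T$ at $x^n,y^n,z^n$ respectively. This leaves a hexagon $X_d$ with sides $a+d,c,b+d,a,c+d,b$, counterclockwise from the bottom. Sides of length zero are allowed.

**Theorem 3.** *Let $p_1,\dots,p_d$ be distinct border cells of $T$ that lie in $X_d$, and let $Q_1,\dots,Q_d$ be any basis of $L_{d-1}$. Then*
$$
M\big(X_d\setminus\{p_1,\dots,p_d\}\big)
=\frac{H(a)H(b)H(c)H(N)}{H(N-a)H(N-b)H(N-c)}\,
\Big|\det\big(p_l!\,[p_l]\,u^av^bw^cQ_m\big)_{l,m=1}^d\Big|. \tag{1}
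$$

*Proof.* We apply Lemma 2 to the following cells and polynomials, ordered line by line and by increasing $m$ within each line.

| cell | polynomial | range |
|---|---|---|
| $x^{n-m}y^m$ | $u^mv^{n-m}$ | $0\le m<a$ |
| $y^{n-m}z^m$ | $u^a\cdot v^mw^{n-a-m}$ | $0\le m<b$ |
| $z^{n-m}x^m$ | $u^av^b\cdot w^mu^{n-a-b-m}$ | $0\le m<c$ |
| $p_m$ | $u^av^bw^c\cdot Q_m$ | $1\le m\le d$ |

*The cells give the right region.* The first line removes all $a$ cells along one side of the top corner triangle. The $a-1$ downward triangles between them are forced to pair with the $a-1$ cells in the next strip of that corner, and so on until the corner is exactly filled. The other two corners behave in the same way. What remains to be tiled is $X_d\setminus\{p_1,\dots,p_d\}$.

*The polynomials form a basis.* Start with the basis $u^mv^{n-m}$ of $L_n$. Its members with $m\ge a$ form a basis of $u^aL_{n-a}$, so we may replace them by the polynomials $u^a\cdot v^mw^{n-a-m}$. Those of the latter with $m\ge b$ form a basis of $u^av^bL_{n-a-b}$, and we replace them by the polynomials $u^av^b\cdot w^mu^{n-a-b-m}$. Those with $m\ge c$ now form a basis of $u^av^bw^cL_{d-1}$, and we replace them by the last line.

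*The matrix is triangular apart from its last block.* Let $\alpha+\beta+\gamma=n$. As a polynomial in $x$, the product $u^\alpha v^\beta w^\gamma$ has degree $n-\alpha$ and leading coefficient $\pm(y-z)^\alpha$. Hence
$$
[x^{n-m}y^m]\,u^\alpha v^\beta w^\gamma=
\begin{cases}\pm1&\text{if }\alpha=m,\\ 0&\text{if }\alpha>m.\end{cases}
$$
Every polynomial listed after $u^mv^{n-m}$ contains the factor $u^{m+1}$. So each of the first $a$ rows of the matrix has $\pm1$ on the diagonal and zeros to its right. The substitution $x\to y\to z\to x$ sends $u\to v\to w\to u$, so the same argument applies to the next $b$ rows with $v$, and to the next $c$ rows with $w$. Up to sign, the determinant therefore equals that of its last $d\times d$ block.

Finally, the product of $p!$ over the cells in the first line is
$$\prod_{m=0}^{a-1}m!\,(n-m)!=\frac{H(a)H(N)}{H(N-a)},$$
and similarly for the second and third lines. Multiplying these three products and dividing by $H(N)^2$ gives the constant in (1). ∎

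If the $Q_m$ are monomials in $u,v,w$, the coefficients in (1) are signed binomial coefficients. Indeed, setting $x=0$ turns $u^\alpha v^\beta w^\gamma$ into $(y-z)^\alpha z^\beta(-y)^\gamma$. So for $j+k=\alpha+\beta+\gamma$,
$$[y^jz^k]\,u^\alpha v^\beta w^\gamma=(-1)^{\gamma+k-\beta}\binom{\alpha}{k-\beta}. \tag{2}$$
The other two sides follow by cyclic symmetry.

## 4. Proof of Theorem 1

We first pass from fixed rhombi to dents, as in [6]. Place the first side of the hexagon at the bottom. The strip along it consists of $a+3$ downward and $a+2$ upward unit triangles, alternating. The fixed rhombus covers one of the downward triangles and the cell above it. Working outwards from this rhombus, the other triangles of the strip are forced to pair with one another.

The same happens along the third and fifth sides. The three strips do not overlap, because the intervening sides have length at least $2$. Deleting the strips and the fixed rhombi leaves $X_3$ without the cells
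$$p_1=y^{c+\bar r}z^{b+r},\qquad p_2=z^{a+\bar s}x^{c+s},\qquad p_3=x^{b+\bar t}y^{a+t}.$$
So $E$ equals the right side of (1) with $d=3$. This remains true if two of the $p_l$ coincide: then two fixed rhombi overlap, two rows of the matrix are equal, and both quantities are zero.

Take $(Q_1,Q_2,Q_3)=(vw,wu,uv)$. This is a basis of $L_2$, since $u^2=-wu-uv$ and $v^2=-vw-uv$. By (2), the first row of the matrix in (1) is $(-1)^{c+r+1}$ times
$$
(b+r)!\,(c+\bar r)!\left(-\binom{a}{r-1},\ \binom{a+1}{r},\ \binom{a+1}{r-1}\right)
=a!\,(r+1)_b(\bar r+1)_c\,\big(-r\bar r,\ A\bar r,\ Ar\big).
$$
This identity holds for all $0\le r\le a+2$. The other two rows are obtained by shifting $(a,b,c)$, $(r,s,t)$ and the columns cyclically.

The three row factors multiply to $a!\,b!\,c!\,P$, and $a!\,b!\,c!$ times the constant in (1) is $K$. Hence
$$
E=KP\,\left|\det\begin{pmatrix}
-r\bar r& A\bar r& Ar\\
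Bs& -s\bar s& B\bar s\\
C\bar t& Ct& -t\bar t
\end{pmatrix}\right|. \tag{3}
$$
The six terms of this determinant are exactly the six terms of $\Delta$.

It remains to see that $\Delta\ge0$. Either $r\le A$ or $\bar r=0$, so $r\bar r\le A\bar r$. Likewise $s\bar s\le B\bar s$ and $t\bar t\le C\bar t$. Thus the only subtracted term, $\bar r\bar s\bar t\,rst$, is at most the term $ABC\,\bar r\bar s\bar t$. Therefore $E=KP\Delta$. ∎

## 5. Two special cases

**MacMahon's formula.** For $d=0$ the determinant in (1) is empty, and Theorem 3 becomes
$$M(X_0)=\frac{H(a)H(b)H(c)H(a+b+c)}{H(b+c)H(a+c)H(a+b)}.$$

**Propp's problem.** Let $a=b=c=2m$ and $r=s=t=m+1$. The matrix in (3) is $(m+1)\big((2m+1)J-(3m+2)I\big)$, where $J$ is the all-ones matrix. Its determinant is $(m+1)^3(3m+1)(3m+2)^2$. So the hexagon with sides alternately $2m$ and $2m+3$, with the middle triangle removed from each long side, has
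$$\big((m+2)_{2m}\big)^6\,\frac{H(2m+1)^3H(6m+3)}{H(4m+3)^3}\,(m+1)^3(3m+1)(3m+2)^2$$
tilings. This is [6, Corollary 2].
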